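\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sm}{\mathbb S^m}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2.}}

\title[Energy gaps beyond two bubbles]{Energy gaps beyond two bubbles for the critical Dirac equation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E_m$ be the ground-state energy of $D\psi=|\psi|^{2/(m-1)}\psi$ on the round sphere $\Sm$. Xu showed that this level is isolated and left open whether, for $m\ge3$, all nontrivial solutions below $2E_m$ are ground states. We prove that they are in all sufficiently large dimensions. In fact no solution energy then lies in $(E_m,eE_m]$, where $e=2.718\ldots$. In every dimension $m\ge3$ we also construct an excited solution of energy less than $4E_m$. As $m\to\infty$ its energy is at most $(2e^\gamma+o(1))E_m$, where $2e^\gamma=3.562\ldots$.
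\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be the Dirac operator of the unit round sphere $\Sm$, $m\ge3$, and let $q=2m/(m-1)$. This paper concerns the $H^{1/2}$ weak solutions of
\begin{equation}\label{eq:main}
 D\psi=|\psi|^{q-2}\psi\qquad\text{on }\Sm.
\end{equation}
The energy of a solution is $\cE(\psi)=\frac1{2m}\int|\psi|^q\,d\mathrm{vol}$. With $\omega_m=\mathrm{vol}(\Sm)$, a nontrivial solution has energy at least
\[
 E_m=\frac1{2m}\Big(\frac m2\Big)^m\omega_m.
\]
Borrelli, Malchiodi and Wu \cite{BMW} proved that the solutions at this level, the ground states, are the conformal images of Killing spinors. The other nontrivial solutions are called excited. Their energies enter the levels at which compactness can fail in Isobe's theorem \cite{Is11}. Write $(1+\Gamma_m)E_m$ for the infimum of these energies.

Xu \cite{Xu} proved that $\Gamma_m>0$, with a lower bound depending on undetermined analytic constants, and that the analogous number in dimension two is $\Gamma_2=2$. The examples in \cite{Xu} give
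\begin{equation}\label{eq:old}
 \Gamma_3\le\frac{98}{27},\qquad
 \Gamma_m\le\Big(1+\frac2{m-1}\Big)^{m-1}-1\quad(m\ge4).
\end{equation}
Whether $\Gamma_m\ge1$ is stated there as an open problem. Our main result settles it in large dimensions, and passes the two-bubble level by an explicit amount.

\begin{theorem}\label{thm:gap}
There is $m_0$ such that, for $m\ge m_0$, every nontrivial weak solution of \eqref{eq:main} with $\cE(\psi)\le eE_m$ is a conformal image of a Killing spinor. In particular $\Gamma_m\ge e-1$ for $m\ge m_0$.
\end{theorem}

The bounds in \eqref{eq:old} all exceed $3$ and tend to $e^2-1$. Our second result improves them in every dimension. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:upper}
For every $m\ge3$ we have $\Gamma_m<3$. Moreover, $\Gamma_3\le781/324$ and $\limsup_{m\to\infty}\Gamma_m\le2e^\gamma-1$.
\end{theorem}

Thus the least excited level lies between $2.71E_m$ and $3.57E_m$ for large $m$. Theorem~\ref{thm:gap} is proved by contradiction and gives no value for $m_0$. We do not decide whether $\Gamma_m\ge1$ for $3\le m<m_0$, nor do we determine $\Gamma_m$ exactly.

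The existence result \cite[Theorem~1.2]{Xu} is the following statement, for $m\ge3$, under the additional pinching hypothesis $(H_{\max}/d)^{m-1}<1+\min\{1,\Gamma_m\}$. Theorem~\ref{thm:gap} makes that hypothesis automatic.

\begin{corollary}
Let $m\ge m_0$ and let $H\in C^2(\Sm)$ be positive, with maximum set $\mathcal H$. Assume that $\mathcal H$ is not contractible in its $\delta$-neighborhood for some sufficiently small $\delta>0$, but is contractible in $\{H\ge d\}$, where
$\max\{2^{-1/(m-1)}H_{\max},H_{\min}\}<d<H_{\max}$. Assume also that $(d,H_{\max})$ contains no critical value and that all critical points at level $d$ have positive definite Hessian. Then $D\psi=H|\psi|^{q-2}\psi$ has a nontrivial weak solution.
\end{corollary}

The closest scalar result is Weth's theorem \cite{We} that sign-changing Yamabe solutions stay above two bubbles by a positive, non-explicit amount in each dimension. It starts from the positive and negative parts of a solution, which a spinor does not have. We use instead that, in a frame of Killing spinors, \eqref{eq:main} approaches the system $\frac1m\Delta u=u\log|u|$ as $m\to\infty$. Unless $u$ is an exponential, the scalar operator $\frac1m\Delta-\log|u|$ has three asymptotically nonpositive eigenvalues, and this costs more than $e$ units of mass. A solution of energy at most $eE_m$ is therefore close to one or two ground states. An interaction estimate in the manner of Bahri \cite{Ba}, made uniform in $m$, finishes the proof.

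The passage from the Sobolev to the logarithmic Sobolev inequality in large dimension is classical; see Beckner \cite{Be}. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} carried it out for stability estimates. Stability of the spinorial inequality in fixed dimension is due to Wang and Zhang \cite{WZ}. Theorem~\ref{thm:upper} uses Ammann's functional \cite{Am} in a symmetry class. Symmetry was used to restore compactness by Ding \cite{Di} and, for \eqref{eq:main}, by Maalaoui \cite{Ma}. Our class is modeled on the planar solutions with angular momentum in \cite{BF}.

Section~\ref{sec:prelim} fixes notation and recalls the tools. Section~\ref{sec:log} treats the logarithmic system, and Section~\ref{sec:dec} decomposes solutions into ground states. The two theorems are proved in Section~\ref{sec:gap}.

\section{Notation and known results}\label{sec:prelim}

Limits are taken along a sequence of dimensions $m\to\infty$. We omit the index and pass to subsequences freely. The constants $c,C>0$ are independent of $m$. Outside Subsection~\ref{sec:upper}, $m$ is large.

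\subsection{The normalized equation}

Integrals, norms and the measure $|A|$ of a set refer to the normalized volume $\sigma$, unless another measure is shown. We write $\ip\cdot\cdot$ for the real part of the Hermitian product. After dividing $\psi$ by $(m/2)^{(m-1)/2}$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:norm}
 D\psi=\tfrac m2V\psi,\qquad V=|\psi|^{2/(m-1)}.
\end{equation}
Put $d\mu=V^md\sigma=|\psi|^qd\sigma$. The mass $\tau=\mu(\Sm)$ is the ratio $\cE/E_m$. Solutions are $C^1$, and smooth away from their zeros \cite{Is11,BF}. With $\hat q=2m/(m+1)$, the sharp spinorial Sobolev inequality \cite{Hi,Am} is
\begin{equation}\label{eq:sob}
 \tfrac2m\int\ip{D\phi}\phi\le\big\|\tfrac2mD\phi\big\|_{\hat q}^2.
\end{equation}

The connection $\nabla_X+\frac12X\cdot$ is flat and metric. We use it to regard spinors as vector-valued functions, so that Killing spinors with $D\xi=\frac m2\xi$ are constants. Let $M=D-\frac m2$, which has integer spectrum, and let $\Delta\ge0$ be the componentwise Laplacian. The Leibniz rule and the Lichnerowicz formula give
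\begin{equation}\label{eq:M}
 M(f\phi)=\nabla f\cdot\phi+fM\phi,\qquad
 \Delta=M(M+m-1),\qquad |M\phi|\le\sqrt m\,|\nabla\phi|.
\end{equation}
In particular, for a linear function $f$ on $\R^{m+1}$ and a constant spinor $\xi$,
\begin{equation}\label{eq:neg}
 M(f\xi-\nabla f\cdot\xi)=-m(f\xi-\nabla f\cdot\xi).
\end{equation}
So $f\xi-\nabla f\cdot\xi$ is a Killing spinor of the opposite sign, and its components are linear functions.

Set $N=\Delta/m$, $\cQ(f)=\frac1m\int|\nabla f|^2$ and $\|f\|_{H^1}^2=\|f\|_2^2+\cQ(f)$. The space $H^{-1}$ has the dual norm. We use the logarithmic Sobolev inequality
\begin{equation}\label{eq:lsi}
 \int f^2\log\big(f^2/\|f\|_2^2\big)\le2\cQ(f),
\end{equation}
the Poincar\'e inequalities $\|f-\int f\|_s\le Cm^{-1/2}\|\nabla f\|_s$ for $s=1,2$, and the bound $\int e^{\sqrt m\,a\cdot x}\le e^{|a|^2/2}$. If $\Pi_k$ projects onto harmonics of degree $k$, hypercontractivity and the reverse Poincar\'e inequality give
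\begin{equation}\label{eq:heat}
 \|\Pi_kf\|_2\le C_k\|f\|_{3/2},\qquad
 \|\nabla e^{-tN}f\|_\infty\le\sqrt{m/(2t)}\,\|f\|_\infty,
\end{equation}
also for vector-valued $f$. See \cite{BGL} for these facts.

\subsection{Ground states}

Write $x_p=x\cdot p$. The ground states of \eqref{eq:norm}, also called bubbles, form the manifold $\mathcal G$ of spinors
\begin{equation}\label{eq:bubble}
\begin{gathered}
 \Psi=V_\Psi^{m/2}\big[(\cosh T-x_p\sinh T)\xi'+\sinh T\,\nabla x_p\cdot\xi'\big],\\
 V_\Psi=|\Psi|^{2/(m-1)}=(\cosh2T-x_p\sinh2T)^{-1},
\end{gathered}
\end{equation}
with $T\ge0$, $p\in\Sm$ and $\xi'$ a unit constant \cite{BMW}. If $a=\sqrt m\,Tp$ stays bounded, Taylor expansion and the exponential bound above show that
\begin{equation}\label{eq:near}
 \int|\Psi|^{2q}\le C,\qquad \Psi-e^{\sqrt m\,a\cdot x-|a|^2}\xi'\to0\quad\text{in measure}.
\end{equation}
The linearized operator at a unit constant $\xi$ is $L\zeta=M\zeta-\frac m{m-1}\ip\zeta\xi\xi$. By \cite[Proposition~5.1]{Is13} and \cite[Lemma~3.1]{Xu},
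\begin{equation}\label{eq:ker}
 \ker L=T_\xi\mathcal G=\Big\{\xi''+f\xi+\tfrac1{m-1}\nabla f\cdot\xi:\ \xi''\perp\xi\text{ constant},\ f\text{ real linear}\Big\}.
\end{equation}

Given bubbles $\Psi_1,\Psi_2$, a conformal transformation makes $\Psi_1$ constant. We call this the frame of $\Psi_1$. In it $\Psi_2$ has the form \eqref{eq:bubble}, with a parameter $T=T(\Psi_1,\Psi_2)$ equal to half the hyperbolic distance between the two round metrics. Write $V_i=V_{\Psi_i}$ and
\[
 \theta=\min_i|\Psi_i|\Big(1+\Big|\log\frac{|\Psi_1|}{|\Psi_2|}\Big|\Big),\qquad
 \eta^2=\int\max_iV_i\;\theta^2,\qquad
 I_T=\frac{\omega_{m-1}}{\omega_m\cosh^mT}\le\sqrt m.
\]
Then $\theta\le\max_i|\Psi_i|$, the number $\eta$ is conformally invariant, and $\int\min_i|\Psi_i|^q\le\eta^2$.

\begin{lemma}\label{lem:two}
Let $t=\tanh T\ge m^{-1/2}$. In the frame of $\Psi_1$ we have $\{V_2>1\}=\{x_p>t\}$ and
\begin{gather}
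 \eta^2\le\int\max_iV_i\;\theta^2\Big(1+\frac{|x_p|}t\Big)\le\frac{CI_T}{mt}\le\frac C{\sqrt m\,t},\label{eq:eta}\\
 \int_{\{V_2>1\}}\tfrac m2(V_2-1)V_2^{m/2}(\cosh T-x_p\sinh T)=I_T\sinh T.\label{eq:force}
\end{gather}
\end{lemma}
\begin{proof}
Put $x_p=\tanh(y+T)$. Then $\sigma$ becomes $\frac{\omega_{m-1}}{\omega_m}\cosh^{-m}(y+T)\,dy$, and
\[
 V_2=\frac{\cosh(y+T)}{\cosh(y-T)},\qquad
 \cosh T-x_p\sinh T=\frac{\cosh y}{\cosh(y+T)}.
\]
Since $\cosh(y+T)\cosh(y-T)=\cosh^2T+\sinh^2y$, integration in the variable $\sinh^2y$ gives \eqref{eq:force}. The measure $\max_iV_i\,\theta^2d\sigma$ is even in $y$. For $y>0$ we have $\cosh(T\pm y)\ge e^{\pm ty}\cosh T$ and $\log V_2\le2ty$. Its density is therefore at most $I_Te^{-(m-2)t|y|}(1+mt|y|)^2$. Finally $|x_p|/t\le1+|y|/t\le1+mt|y|$.
\end{proof}

\subsection{A scalar inequality}

We recall Hijazi's argument \cite{Hi}. Away from the zeros of a solution, the metric $V^2g_{\Sm}$ carries a unit spinor with eigenvalue $m/2$. By the Lichnerowicz formula its scalar curvature is at most $m(m-1)$. Hence $w=V^{(m-2)/2}$ satisfies
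\begin{equation}\label{eq:sub}
 \Delta w\le\tfrac{m(m-2)}4(V^2-1)w\qquad\text{on }\{w>0\}.
\end{equation}
Testing with multiples of $(w-\varepsilon)_+$ and letting $\varepsilon\to0$ shows that $w\in H^1$, and that \eqref{eq:sub} may be tested with $w$ times any nonnegative Lipschitz function. For Lipschitz $\chi$, the quantity $\cA(\chi)=\frac1m\int|\nabla\chi|^2w^2$ is conformally invariant, and we obtain
\begin{equation}\label{eq:yam}
 \int|\nabla(\chi w)|^2+\tfrac{m(m-2)}4\int\chi^2w^2\le\tfrac{m(m-2)}4\int\chi^2d\mu+m\cA(\chi).
\end{equation}
By the sharp scalar Sobolev inequality and H\"older's inequality, the left side is at least $\frac{m(m-2)}4\mu(\chi\ne0)^{-2/m}\int\chi^2d\mu$. Consequently
\begin{equation}\label{eq:small}
 \log\frac1{\mu(\chi\ne0)}\int\chi^2d\mu\le3\cA(\chi).
\end{equation}

\section{Rigidity for the logarithmic system}\label{sec:log}

\subsection{A bound for the third eigenvalue}

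It is well known that \eqref{eq:lsi} gives $\log\int e^{2W}\ge-2\lambda_1(N-W)$; compare \cite{Fr}. For the third eigenvalue, counted with multiplicity, one gains more than $1$.

\begin{lemma}\label{lem:third}
For every bounded real function $W$ on $\Sm$,
\[
 \log\int e^{2W}\ge1.005-2\lambda_3(N-W).
\]
\end{lemma}
\begin{proof}
\step1{A balanced pair}
Let $F:\Sm\to\R^3$ have the first three orthonormal eigenfunctions as components. For $n\in\mathbb S^2$ let $F_n$ be its projection to $n^\perp$. The continuous tangent field $n\mapsto\int|F_n|F_n$ on $\mathbb S^2$ has a zero. At this zero, identify $n^\perp$ with $\mathbb C$ and write $F_n/\sqrt2=re^{i\vartheta}$. The law $\nu$ of $\vartheta$ under the probability measure $r^2d\sigma$ has Fourier coefficients $\hat\nu_1=\hat\nu_2=0$.

\step2{Angular localization}
On the circle put $\beta(s)=(8/\sqrt3)^{1/2}\cos^2(\sqrt3s/2)$ for $|s|\le\pi/\sqrt3$, and $\beta=0$ elsewhere. Direct integration gives
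\[
 \fint\beta^2=\fint\beta'^2=1,\qquad
 \fint\beta^2\log\beta^2=\tfrac73-\log(2\sqrt3)>1.0908.
\]
Let $f_s=r\beta(\vartheta-s)$ and $A(s)=\int f_s^2$, so that $A=\beta^2*\nu$. The averages of $f_s^2$ and $|\nabla f_s|^2$ over $s$ are $r^2$ and $|\nabla(re^{i\vartheta})|^2$. Averaging \eqref{eq:lsi} for $f_s$ therefore gives
\[
 \int r^2\log(r^2e^{-2W})+\fint\beta^2\log\beta^2-\fint A\log A\le2\lambda_3.
\]
The first term is at least $-\log\int e^{2W}$ by Jensen's inequality. It remains to prove $\fint A\log A<0.0851$.

\step3{The entropy of $A$}
The Fourier coefficients of $\beta^2$ are
\[
 b_j=\frac{36\sqrt3\,\sin(\pi j/\sqrt3)}{\pi j(j^2-3)(j^2-12)}.
\]
Thus $|b_3|<0.275$, $|b_4|<0.096$, $|b_5|<0.014$ and $\sum_{j\ge6}|b_j|<0.008$; the last three bounds use only $|\sin|\le1$. Write $A-1=a=a_1+a_2$, where $a_1$ has frequencies $\pm3,\pm4,\pm5$ and $a_2$ the higher ones. The functions $e^{3is},e^{4is},e^{5is}$ are orthonormal in $L^2(\nu)$, so $\sum_{j=3}^5|\hat\nu_j|^2\le1$. It follows that
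\[
 |a_1|<0.584,\qquad|a_2|<0.016,\qquad\fint a^2\le2(0.275)^2+(0.016)^2<0.152.
\]
As $\fint a_1^3=0$, we have $|\fint a^3|\le3\|a_2\|_\infty\fint a^2$. For $|a|\le0.6$ the Taylor series gives $(1+a)\log(1+a)\le a+a^2/2-a^3/6+a^4/7$. Hence
\[
 \fint A\log A\le0.152\,(0.5+0.008+0.36/7)<0.0851.\qedhere
\]
\end{proof}

\subsection{Approximate solutions}

\begin{proposition}\label{prop:log}
Let $u\in W^{2,2}\cap C^1$ take values in a Euclidean space whose dimension may depend on $m$. Suppose that
\[
 c\le\|u\|_2^2\le e+o(1),\qquad\big\|u\log|u|\big\|_2\le C,\qquad\big\|Nu-u\log|u|\big\|_2\to0.
\]
Then $u-e^{\sqrt m\,a\cdot x-|a|^2}\xi\to0$ in measure, for some unit vectors $\xi$ and bounded $a\in\R^{m+1}$.
\end{proposition}
\begin{proof}
Put $\rho=\max\{|u|,1/m\}$ and $W=\log\rho$. Call a sequence $f$ of scalar or vector-valued functions \emph{null} if
\[
 \|f\|_{H^1}^2+\int\rho^{-1/2}|f|^2\le C,\qquad(N-W)f\to0\text{ in }H^{-1}.
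\]
By \eqref{eq:lsi}, $|f|^2$ is then uniformly integrable. The sequence $u$ is null, since $|u|(W-\log|u|)\le1/m$.

\step1{Positivity}
Let $f$ be scalar and null, with $\|f\|_2\ge c$ and $\|f_-\|_2\to0$. We claim that
\begin{equation}\label{eq:pos}
 \lim_{\varepsilon\to0}\limsup_{m\to\infty}|\{f\le\varepsilon\}|=0.
\end{equation}
Testing with $1/(f_++\varepsilon)$ gives
\[
 \cQ\big(\log(f_++\varepsilon)\big)\le\int W_-\frac{f_+}{f_++\varepsilon}+\frac1\varepsilon\int W_+f_-+o(1).
\]
The second integral tends to zero. We have $W_-\le8\log(1/\varepsilon)$ where $\rho\ge\varepsilon^8$, and $W_-\le8\varepsilon\rho^{-1/4}$ elsewhere. So the right side is at most $C\log(1/\varepsilon)+o(1)$. By uniform integrability, $|\{f\ge c\}|\ge c$ for some $c>0$. For small $\varepsilon$ the Poincar\'e inequality thus bounds the left side below by $c|\{f\le\varepsilon\}|\log^2(1/\varepsilon)$. This proves \eqref{eq:pos}.

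\step2{There is no $L^2$-orthonormal pair of scalar null sequences}
Suppose that such a pair spans $E$. By continuity there is $f\in E$ with $\|f_+\|_2=\|f_-\|_2=1$. The bilinear form of $N-W$ tends to zero on all pairs formed from $|f|$ and the two basis functions. If the $L^2$ distance from $|f|$ to $E$ were bounded below, we would have $\lambda_3(N-W)\le o(1)$. Lemma~\ref{lem:third} excludes this, since $\int e^{2W}\le e+o(1)$. Hence $\|f_+-g\|_2\to0$ for some $g\in E$. Step~1 applies to $g$. But $g\to0$ in measure on $\{f<0\}$, and $|\{f<0\}|\ge c$ by uniform integrability. This contradicts \eqref{eq:pos}.

\step3{Null sequences have rank one}
Let $Y$ be null. Choose orthonormal coordinates in its target so that the components $Y_j$ are $L^2$-orthogonal with nonincreasing norms. Suppose $\sum_{j\ge2}\|Y_j\|_2^2\ge c$. For any signs, the sums $\sum_{j\text{ odd}}\pm Y_j$ and $\sum_{j\text{ even}}\pm Y_j$ are orthogonal, with squared norms at least $c/2$. The norms in the definition of a null sequence are Hilbert norms, so their mean squares over the signs are bounded by those of $Y$. Markov's inequality gives signs for which both sums are null, contrary to Step~2. Thus $Y-\ip Y\xi\xi\to0$ in $L^2$ for some unit vectors $\xi$.

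\step4{Differentiating the equation}
Apply Step~3 to $u$. The component $u_1=\ip u\xi$ again satisfies the hypotheses, because $|u_1|\log(|u|/|u_1|)\le|u|-|u_1|$. We may therefore assume from the start that $u$ is scalar.

We claim that $Y=m^{-1/2}\nabla u$, with values in $\R^{m+1}$, is null. Bochner's formula gives $\|Y\|_{H^1}\le C\|Nu\|_2\le C$. If $\Phi(0)=0$ and $\Phi'(s)=\max\{|s|,1/m\}^{-1/2}$, then $\int\rho^{-1/2}|Y|^2=\int\Phi(u)Nu\le C$. Next let $F(0)=0$ and $F'(s)=1+\log\max\{|s|,1/m\}$. Since $|F(s)-s\log|s||\le1/m$, the error $R=Nu-F(u)$ tends to zero in $L^2$. The commutation formula $\nabla Nu=(N+1-\frac2m)\nabla u+2xNu$ yields
\[
 (N-W)Y=\tfrac2mY-\tfrac2{\sqrt m}\,xNu+m^{-1/2}\nabla R.
\]
The gradient of a harmonic of degree $k$ has components of degrees $k\pm1$, so $m^{-1/2}\nabla:L^2\to H^{-1}$ is uniformly bounded. The claim follows.

Step~3, applied to $(u,Y)$, now gives bounded vectors $a$ with $Y-au\to0$ in $L^2$. Put $\ell=\sqrt m\,a\cdot x$. Then
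\[
 m^{-1/2}\nabla(ue^{-\ell})=e^{-\ell}\big(Y-au+m^{-1/2}\ell ux\big)\to0\quad\text{in }L^1.
\]
By the $L^1$ Poincar\'e inequality, $u-be^\ell\to0$ in measure for bounded constants $b$. Uniform integrability of $u^2$ gives $|b|\ge c$. As $\ell$ is asymptotically Gaussian with variance $|a|^2$, integration of the equation gives
\[
 o(1)=\int u\log|u|=be^{|a|^2/2}\big(\log|b|+|a|^2\big)+o(1).
\]
Thus $|b|=e^{-|a|^2}+o(1)$.
\end{proof}

\section{Decomposition into ground states}\label{sec:dec}

In this section $\psi$ is a sequence of nontrivial solutions of \eqref{eq:norm} with $\tau\le e$.

\subsection{Locating a bubble}

We need a Gaussian estimate for deficits that are bounded but not small. For small deficits it follows from \cite{DEFFL}. It is only a tool here, and we make no claim of novelty for it. The proof combines the mixture viewpoint of Eldan, Lehec and Shenfeld \cite{ELS} with the use of the logarithmic Sobolev inequality on conditional laws, as in \cite{ALPC}. Let $G_a$ be the standard Gaussian density on $\R^m$ centered at $a$.

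\begin{lemma}\label{lem:gauss}
Let $f\ge0$ be Lipschitz and compactly supported in $\R^m$, with $\int f^2dx=1$. Put
\[
 \delta=2\int|\nabla f|^2dx-\int f^2\log f^2\,dx-\tfrac m2\log(2\pi e^2).
\]
Then $\sup_a\int f\sqrt{G_a}\,dx\ge e^{-C\delta}$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $\mathsf H$ and $\mathsf I$ denote relative entropy and relative Fisher information. For $\nu=f^2dx$ we have $\delta=\frac12\mathsf I(\nu|G_0)-\mathsf H(\nu|G_0)$. Gross's inequality states that $\mathsf H(\cdot|G_a)\le\frac12\mathsf I(\cdot|G_a)$. By approximation it suffices to treat $\nu=hG_0\,dx$, with $h$ smooth, positive and constant near infinity.

Let $X$ have law $\nu$, and let $Z,Z'$ be standard Gaussian vectors, all independent. Write $h_tG_0$ for the density of $X_t=e^{-t}X+\sqrt{1-e^{-2t}}Z'$. Put $b_t=e^t\nabla\log h_t$ and $J(t)=\E|b_t(X_t)|^2$. The standard identities for the Ornstein--Uhlenbeck flow \cite{BGL} are
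\[
 b_t(X_t)=\E[b_0(X)|X_t],\qquad J'=-2\E|\nabla b_t(X_t)|^2,\qquad
 \delta=\int_0^\infty e^{-2t}(J(0)-J(t))\,dt.
\]
So $J(0)-J(1)\le2e^2\delta$, and $\E|\nabla b_t(X_t)|^2\le e^2\delta$ for some $t\in(0,1)$. For this $t$ let $B(X)=\E[b_t(X_t)|X]$. Jensen's inequality gives
\[
 \E|b_0(X)-B(X)|^2\le J(0)-J(t)\le2e^2\delta,\qquad\E|\nabla B(X)|^2\le e^2\delta.
\]

Set $Y=B(X)+Z$, and let $\nu_Y$ be the conditional law of $X$. The logarithmic gradient of its density relative to $G_0$, evaluated at $X$, is $b_0(X)+\nabla B(X)^TZ$. With the mutual information $\mathcal I=\E\,\mathsf H(\nu_Y|\nu)$, Gross's inequality for $\nu_Y$ gives
\[
 \mathsf H(\nu|G_0)+\mathcal I\le\tfrac12\mathsf I(\nu|G_0)+\tfrac12\E|\nabla B(X)|^2.
\]
Thus $\mathcal I\le C\delta$. By \cite{GSV}, $2\mathcal I$ is the integral over $s\in(0,1)$ of the least mean square error in estimating $B(X)$ from $\sqrt sB(X)+Z$. This error is nonincreasing in $s$. Hence $a(Y)=\E[B(X)|Y]$ satisfies $\E|B(X)-a(Y)|^2\le2\mathcal I$, and
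\[
 \E\,\mathsf H(\nu_Y|G_{a(Y)})\le\tfrac12\E\big|b_0(X)-a(Y)+\nabla B(X)^TZ\big|^2\le C\delta.
\]
For some $y$ we therefore have $\mathsf H(\nu_y|\nu)+\mathsf H(\nu_y|G_{a(y)})\le C\delta$. By Jensen's inequality this sum is at least $-2\log\int f\sqrt{G_{a(y)}}\,dx$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $0\le\chi\le1$ be Lipschitz, with $\int\chi^2d\mu\ge c$ and $\cA(\chi)\le1$. After conformal transformations of $\psi$ and $\chi$, the integral $\int\chi V^{m/2}$ is bounded away from zero.
\end{lemma}
\begin{proof}
In stereographic coordinates write $d\mu=\omega_m^{-1}v^mdx$, where $v\to0$ at infinity. The left side of \eqref{eq:yam} equals $\omega_m^{-1}\int|\nabla(\chi v^{(m-2)/2})|^2dx$. With $1$ in place of $\chi$, this gives $\omega_m^{-1}\int|\nabla\log v|^2v^{m-2}dx\le C$.

Let $\zeta(s)=\cos(\pi s/2)$ on $[-1,1]$ and $\zeta=0$ elsewhere. For $j\in\mathbb Z$ put $\chi_j=\chi\,\zeta(\sqrt m\log v-j)$. Then $\sum\chi_j^2=\chi^2$ and $\sum\cA(\chi_j)\le C$. For a large constant $K$, the indices with $\chi_j\not\equiv0$ and $\cA(\chi_j)\le K\int\chi_j^2d\mu$ carry at least half of $\int\chi^2d\mu$. By \eqref{eq:small} each has $\mu(\chi_j\ne0)\ge e^{-3K}$, so there are at most $2\tau e^{3K}$ of them. One of them therefore has $\int\chi_j^2d\mu\ge c$. After a dilation it is $j=0$, and $|\log v|\le m^{-1/2}$ on the support of $\chi_0$.

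Let $f=b\,\omega_m^{-1/2}\chi_0v^{(m-2)/2}$ have unit $L^2(dx)$ norm; then $c\le b\le C$. Put $\lambda=\int f^2\log v\,dx$. From \eqref{eq:yam}, $v^2\le1+2\log v+C/m$ and $\chi_0^2\log\chi_0^2\ge-1$, we get
\[
 \tfrac2m\int|\nabla f|^2dx\le\tfrac m2+(m-2)\lambda+C,\qquad
 \int f^2\log f^2\,dx\ge(m-2)\lambda-\log\omega_m-C.
\]
Stirling's formula gives $\omega_m\le C(2\pi e/m)^{m/2}$. So $m^{-m/4}f(x/\sqrt m)$ has deficit $\delta\le C$. By Lemma~\ref{lem:gauss}, after a translation, $\int f\sqrt G\,dx\ge c$ for $G=(m/2\pi)^{m/2}e^{-m|x|^2/2}$. Now $f^2dx\le C\chi^2d\mu$. Also $G\,dx\le C\,d\sigma$, since $(1+|x|^2)/2\le e^{(|x|^2-1)/2}$. The assertion follows.
\end{proof}

\subsection{Extraction of the bubbles}

\begin{lemma}\label{lem:extract}
For $\chi$ as in Lemma~\ref{lem:frame}, there are sets $B$ and bubbles $\Psi$ with
\[
 \int_B\chi^2d\mu\ge c,\qquad\|\psi1_B-\Psi\|_q\to0.
\]
There are also Lipschitz functions $0\le\chi^B\le1$, vanishing on $B$, such that $\cA(\chi^B)\to0$ and $\mu(\{\chi^B<1\}\setminus B)\to0$.
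\end{lemma}
\begin{proof}
The statement is conformally invariant, so assume $\int\chi V^{m/2}\ge c$.

\step1{Decay of the mass}
Put $\ell=m\log V$, $\varrho=\sqrt{\ell_+}$ and $S_k=\{k\le\varrho<k+1\}$. For $k\ge2$, let $\zeta(\ell)$ vanish below $k^2-1$, rise linearly to $1$ at $k^2$, equal $1$ up to $(k+1)^2$, and equal $e^{-(\ell-(k+1)^2)/3}$ afterwards. Then $\zeta+\frac{2m}{m-2}\zeta'\ge1_{S_k}$. Testing \eqref{eq:sub} with $\zeta(\ell)w$ and using $1-V^{-2}\le2\ell/m$ gives $\frac1m\int_{S_k}|\nabla\ell|^2w^2\le3\int\ell\zeta(\ell)\,d\mu$. Hence
\begin{equation}\label{eq:shell}
 \frac1m\int_{S_k}|\nabla\varrho|^2w^2\le C\big(\mu(S_{k-1}\cup S_k\cup S_{k+1})+e^{-k/2}\big).
\end{equation}
We may assume that each $\mu(S_j)$ converges. Put $R_k=\sum_{j\ge k}\lim\mu(S_j)$, so that $R_k\to0$. Apply \eqref{eq:small} to the piecewise linear function of $\varrho$ which is $1$ on $[k,K]$ and $0$ outside $[k-1,K+1]$. Letting $m\to\infty$ and then $K\to\infty$, we find for large $k$
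\[
 R_k\le\frac C{\log(1/R_{k-1})}(R_{k-2}+e^{-k/2})\le e^{-2}(R_{k-2}+e^{-k/2}).
\]
By induction, $R_k\le Ce^{-k/2}$. Choose integers $k_m\to\infty$ so slowly that $\sum_{k\le k_m+1}e^{k/4}\mu(S_k)\le C$. Set $B=\{\varrho<k_m\}$ and $\chi^B=\min\{(\varrho-k_m)_+,1\}$. The properties of $\chi^B$ follow from \eqref{eq:shell}. Since $|B^c|\to0$, we have $\int_B\chi V^{m/2}\ge c$, and so $\int_B\chi^2d\mu\ge c$. Moreover $u_0=\psi1_B$ satisfies
\begin{equation}\label{eq:mom}
 \int|u_0|^q\log^j(e+|u_0|)\le C_j\qquad\text{for each }j.
\end{equation}

\step2{The logarithmic system}
We have $M\psi=U\psi$ with $U=\frac m2(V-1)$. By \eqref{eq:M}, $\Delta\psi=\nabla U\cdot\psi+U(U+m-1)\psi$. Expanding $U$ in $\log|\psi|$ gives
\[
 \big|N\psi-\psi\log|\psi|\big|\le\frac Cm\big(1+|\psi|^2+V^{3/2}|\nabla w|\big).
\]
The right side tends to zero in $L^1$. Indeed, $V^3\le1+w$ and $\|w\|_2\le C$. On $\{w>\sqrt m\}$ the integral of $V^3$ tends to zero, while $\|\nabla w\|_2\le Cm$ by \eqref{eq:yam}. On the complement the integral of $|\nabla w|^2$ is at most $Cm^{3/2}$. To see this, test \eqref{eq:sub} with $\min\{w,\sqrt m\}$ and use $V^2-1\le4w/(m-2)$.

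Define $u=(N+1)^{-1}(u_0+u_0\log|u_0|)$. The resolvent is a Markov operator and $|B^c|\to0$. Hence $u-\psi$ and $u-u_0$ tend to zero in $L^1$. By \eqref{eq:mom} and Jensen's inequality, $\int|u|^2\log^4(e+|u|)\le C$. Uniform integrability now shows that $u-u_0$ and $u\log|u|-u_0\log|u_0|$ tend to zero in $L^2$. Therefore so does $Nu-u\log|u|$. Also $c\le\|u_0\|_2^2\le e$, by \eqref{eq:mom} and $c\le\mu(B)\le e$.

Proposition~\ref{prop:log} and \eqref{eq:near} give bubbles with $u_0-\Psi\to0$ in measure. By \eqref{eq:near} and \eqref{eq:mom}, $\|u_0-\Psi\|_q\to0$.
\end{proof}

\begin{proposition}\label{prop:dec}
Along a subsequence, $\psi=\sum_{i=1}^k\Psi_i+r$, where $k\in\{1,2\}$, the $\Psi_i$ are bubbles, $\|r\|_q\to0$, and
\begin{equation}\label{eq:orth}
 \int\ip r{DZ}=0\qquad\text{for }Z\in T_{\Psi_i}\mathcal G,\ i\le k.
\end{equation}
If $k=2$, then $\sqrt m\,T(\Psi_1,\Psi_2)\to\infty$.
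\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:extract} first with $\chi=1$. Suppose that it has produced $(B_i,\Psi_i^0)$ for $i\le k$, with $\sqrt m\,T(\Psi_i^0,\Psi_j^0)\to\infty$ for $i\ne j$. By \eqref{eq:eta}, $\mu(B_i\cap B_j)\to0$. Since $\mu(B_i)\to1$ and $\tau\le e$, we have $k\le2$.

If the mass outside $\bigcup B_i$ is bounded below, apply the lemma with $\chi=\prod\chi^{B_i}$. The new bubble $\Psi$ has $\int_{B_i^c}|\Psi|^q\ge c$, whereas $|B_i^c|\to0$ in the frame of $\Psi_i^0$. By \eqref{eq:near}, $\sqrt m\,T(\Psi_i^0,\Psi)\to\infty$. The process therefore stops with $k\le2$ and $\|\psi-\sum\Psi_i^0\|_q\to0$.

Put $[\phi,\phi']=\frac2m\int\ip{D\phi}{\phi'}$. H\"older's inequality gives $|[\Psi,\phi]|\le\|\phi\|_q$ for a bubble, and $|[\Psi_1,\Psi_2]|\le2\eta^{2/q}$ for two bubbles. By \eqref{eq:eta}, the set $\{\Psi_i\in\mathcal G:[\Psi_i,\Psi_i^0]\ge\frac12\}$ is compact, and $\sqrt m\,T(\Psi_i,\Psi_i^0)\le C$ on it. Over these sets maximize $\sum[\psi,\Psi_i]-[\Psi_1,\Psi_2]$, omitting the last term if $k=1$. This function equals $\sum[\Psi_i^0,\Psi_i]+o(1)$ uniformly. So $[\Psi_i^0,\Psi_i]\to1$ at a maximum. Then $\|\Psi_i+\Psi_i^0\|_q\to2$, and $\|\Psi_i-\Psi_i^0\|_q\to0$ by Clarkson's inequality. The maximum is interior, which gives \eqref{eq:orth}.
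\end{proof}

\section{The size of the gap}\label{sec:gap}

\subsection{A uniform estimate for the remainder}

\begin{lemma}\label{lem:lin}
Let $s$ be $C^1$ spinors with $\|s\|_2\le1$, $\|Ls\|_{3/2}\to0$ and $\int\ip s{DZ}=0$ for all $Z\in\ker L$. Then $\|s\|_1\to0$.
\end{lemma}
\begin{proof}
Let $L\zeta=\lambda\zeta$ with $\zeta\ne0$ and $|\lambda|<\frac12$, and put $f=\ip\zeta\xi$. If $f=0$, then $\lambda$ is an integer. Otherwise \eqref{eq:M} gives $\Delta f=(\lambda+\frac m{m-1})(\lambda+m-1)f$. This coefficient lies in $(0,2m+2)$, so it equals $m$. In both cases $\lambda=0$.

For $Z\in\ker L$ we have $|\frac2mDZ-Z|\le\frac2{m-1}|Z|$. Thus the projection of $s$ to $\ker L$ tends to zero. Since $L$ commutes with $\Pi_k$, \eqref{eq:heat} gives $\|\Pi_ks\|_2\le2C_k\|Ls\|_{3/2}+o(1)\to0$ for each $k$. So $e^{-tN}s\to0$ in $L^2$ for each $t>0$. By \eqref{eq:M}, \eqref{eq:heat} and duality, $Me^{-tN}$ has norm at most $m/\sqrt{2t}$ on $L^1$. Integrating $e^{-tN}Ns=\frac1m(M+m-1)e^{-tN}Ms$ in $t$ yields
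\[
 \|s-e^{-tN}s\|_1\le(t+\sqrt{2t})\|Ms\|_1\le C(t+\sqrt t).
\]
Let $m\to\infty$ and then $t\to0$.
\end{proof}

Consider the decomposition of Proposition~\ref{prop:dec}. If $k=1$, set $\Psi_2=0$ and $V_2=\theta=\eta=0$. Define
\[
 \bar\rho=\max\{|\psi|,|\Psi_1|,|\Psi_2|\},\quad
 \bar V=\bar\rho^{\,2/(m-1)},\quad d\bar\mu=\bar V^md\sigma,\quad
 X^2=\int\bar V(|r|^2+\theta^2).
\]
The number $X$ is conformally invariant. Where $|\psi|\ge3\max_i|\Psi_i|$ we have $\theta\le|r|$. Hence
\begin{equation}\label{eq:theta}
 \bar V\theta^2\le\bar V|r|^2+2\max_iV_i\;\theta^2,\qquad X^2\le2\int\bar V|r|^2+2\eta^2\to0.
\end{equation}
Solutions satisfy $M\psi=F(\psi)$, where $F(z)=\frac m2(|z|^{2/(m-1)}-1)z$. The following bounds are uniform in large $m$:
\begin{align}
 |F(z)|&\le2|z|\log(1/|z|)&&(|z|\le1),\label{eq:F1}\\
 |F(z)-F(z')|&\le C|z-z'|R^{2/(m-1)}(1+\log R)&&(R=\max\{|z|,|z'|\}\ge1),\label{eq:F2}\\
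 \big|F(\xi+h)-\tfrac m{m-1}\ip h\xi\xi\big|&\le C\min\{|h|^2,|h|^{4/3}\}&&(|\xi|=1).\label{eq:F3}
\end{align}
For the last two, use Taylor's formula when $|z-z'|\le R/2$ or $|h|\le1/2$, and estimate the terms separately otherwise.

\begin{lemma}\label{lem:ent}
If $0\le g\le m$ and $\int e^gd\bar\mu\le K$, then $\int g\bar V|r|^2\le C_KX^2$.
\end{lemma}
\begin{proof}
The equations give $\frac2mDr=\bar V\tilde r$, where
\[
 \tilde r=r+\tfrac2m\bar\rho\,\big[F(\psi/\bar\rho)-F(\Psi_1/\bar\rho)-F(\Psi_2/\bar\rho)\big].
\]
Suppose $|\Psi_1|\ge|\Psi_2|$ at a point. There $|\psi-\Psi_1|\le|r|+\theta$ and $|\Psi_2|\log(\bar\rho/|\Psi_2|)\le\theta+|\psi-\Psi_1|$. By \eqref{eq:F1}, and \eqref{eq:F2} with $R=1$, we get $|\tilde r-r|\le C(|r|+\theta)/m$. The other case is symmetric. Now \eqref{eq:sob} and H\"older's inequality with the weight $\bar Ve^{g/m}$ give
\[
 \int\bar V\ip{\tilde r}r\le K^{1/m}\int\bar Ve^{-g/m}|\tilde r|^2.
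\]
Thus $\int\bar V(1-e^{-g/m})|\tilde r|^2\le C_KX^2/m$. Since $1-e^{-g/m}\ge g/(2m)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:rem}
For large $m$ we have $X\le C\eta$.
\end{proposition}
\begin{proof}
Otherwise $X>0$ and $\eta/X\to0$ along a subsequence. Work in the frame where $\Psi_1=\xi$, so that $\bar V\ge1$ and $Mr=F(\psi)-F(\Psi_2)$. Let $\Omega=\{V_2>1\}$. On $\Omega$ we have $\theta\ge1$, so $|\Omega|\le\eta^2$. By \eqref{eq:F1}--\eqref{eq:F3},
\[
 |Lr|\le C\big((|r|+\theta)^{4/3}+\theta\big)\ \text{ off }\Omega,\qquad
 |Lr|\le C(|r|+\theta)\bar\rho^{\,1/6}\ \text{ on }\Omega.
\]
As $\|\bar\rho\|_2\le C$, H\"older's inequality gives $\|Lr\|_{3/2}\le C(X^{4/3}+\eta+X\eta^{1/6})=o(X)$. By \eqref{eq:orth} and Lemma~\ref{lem:lin}, $\|r\|_1=o(X)$.

Fix $\varepsilon>0$ and let $A=\{|r|>\varepsilon X\bar\rho\}$. We have shown $\int_A|\Psi_1|^q\to0$. If $k=2$, the same argument applies to $\Psi_2$. Since $\|r\|_q\to0$, it follows that $\bar\mu(A)\to0$. Lemma~\ref{lem:ent} applies to $g=\varepsilon^{-1}1_A$ with $K=6$ for large $m$. Hence $\int\bar V|r|^2\le C(\varepsilon+\varepsilon^2)X^2$. For small $\varepsilon$ this contradicts \eqref{eq:theta}.
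\end{proof}

\subsection{Exclusion of two bubbles}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that there are excited solutions with $\tau\le e$ in a sequence of dimensions tending to infinity. Apply Propositions~\ref{prop:dec} and~\ref{prop:rem}. If $k=1$, then $r=0$ and $\psi$ is a ground state. So $k=2$. Take $\Psi_1=\xi$ and $\Psi_2$ as in \eqref{eq:bubble}. Put $t=\tanh T$, $\Omega=\{x_p>t\}$ and $g=|x_p|/t$. We have $mt^2\to\infty$, and in particular $g\le m$.

\step1{A weighted bound}
The law of $x_p$ under $V_2^md\sigma$ is that of $\tanh(2T+\operatorname{artanh}x_p)$ under $\sigma$. The latter is at most $2t+|x_p|$ in absolute value. Hence $\int e^gV_i^m\le C$ and $\int_{\{g>4\}}V_i^m\to0$ for $i=1,2$. So $\mu(g>4)\to0$. Apply \eqref{eq:small} to $\chi=(e^{g/2}-e^2)_+$. Since $w^2\le1+V^m$,
\[
 \int\chi^2d\mu\le\frac C{mt^2}\int e^g(d\sigma+d\mu).
\]
As $e^g\le2\chi^2+2e^4$, this gives $\int e^gd\bar\mu\le C$. Lemma~\ref{lem:ent}, Proposition~\ref{prop:rem}, \eqref{eq:theta} and \eqref{eq:eta} now yield
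\begin{equation}\label{eq:err}
 \int\bar V(|r|^2+\theta^2)(1+g)\le\frac{CI_T}{mt}.
\end{equation}

\step2{Testing with the kernel}
Write $\xi'=\alpha\xi+\xi''$ with $\alpha\in\R$ and $\xi''\perp\xi$. By \eqref{eq:ker},
\[
 Z=\xi''+\frac\alpha t\Big(x_p\xi+\frac1{m-1}\nabla x_p\cdot\xi\Big)\in\ker L,\qquad|Z|\le2+g.
\]
Thus $\int\ip{Lh}Z=0$ for $h=\psi-\xi$, and $Lh=F(\xi+h)-\frac m{m-1}\ip h\xi\xi$. Off $\Omega$ we estimate $Lh$ by \eqref{eq:F3}. On $\Omega$ we use \eqref{eq:F2} with $z=\psi$ and $z'=\Psi_2$, together with $\theta\ge1$ and $\log\bar\rho\le\theta+|r|$. With $U_2=\frac m2(V_2-1)$, this gives
\[
 Lh=1_\Omega\big(U_2\Psi_2-\tfrac m{m-1}\ip{\Psi_2}\xi\xi\big)+O\big(\bar V(|r|^2+\theta^2)\big).
\]
By \eqref{eq:err},
\begin{equation}\label{eq:bal}
 \int_\Omega\Big(U_2\ip{\Psi_2}Z-\tfrac m{m-1}\ip{\Psi_2}\xi\ip\xi Z\Big)\le\frac{CI_T}{mt}.
\end{equation}

\step3{The sign of the interaction}
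For constant spinors $\xi_1,\xi_2$, the function $\ip{\nabla x_p\cdot\xi_1}{\xi_2}$ is linear by \eqref{eq:neg} and vanishes at $p$. So it has mean zero on each level set of $x_p$. Put
\[
 P=V_2^{m/2}(\cosh T-x_p\sinh T)>0,\qquad\Theta=|\xi''|^2+\alpha^2x_p/t.
\]
On $\Omega$ we have $1\le\Theta\le g$. On each level set in $\Omega$, the mean of $\ip{\Psi_2}Z$ is at least $P\Theta$, and the mean of $\ip{\Psi_2}\xi\ip\xi Z$ is at most $P\Theta$. The left side of \eqref{eq:bal} is therefore at least
\[
 \int_\Omega(U_2-2)P\Theta\ge\frac12\int_\Omega U_2P-2\int_{\Omega\cap\{U_2<4\}}Pg.
\]
In the last integral $P\le e^4\le e^4\theta^2$, so it is bounded by \eqref{eq:err}. By \eqref{eq:force} we obtain $I_T\sinh T\le CI_T/(mt)$. Hence $mt^2\le C$, a contradiction.
\end{proof}

\subsection{An excited solution of small energy}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\step1{An invariant class}
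Let $z=x_1+ix_2$ and $|z|=\sin t$, with $0\le t\le\pi/2$. At a zero of $z$, Clifford multiplication by $\nabla z$ has square zero. Choose a unit constant $\xi$ in its kernel there. The Killing spinor $z\xi-\nabla z\cdot\xi$ of \eqref{eq:neg} vanishes at one point, hence everywhere. So $\Xi=z\xi$ satisfies $M\Xi=\Xi$.

Put $\Xi^*=\nabla t\cdot\Xi$ and $\Lambda=3\cot t-(m-2)\tan t$. For real functions $f,g$ of $t$, we have $\Delta(fz)=(mf-f''-\Lambda f')z$. By \eqref{eq:M},
\begin{equation}\label{eq:ode}
 M(f\Xi+g\Xi^*)=(f-g'-\Lambda g)\Xi+(f'-mg)\Xi^*.
\end{equation}
Also $|f\Xi+g\Xi^*|^2=(f^2+g^2)\sin^2t$. Let $\mathcal V$ be the closed real subspace of $L^{\hat q}$ formed by these spinors. Those for which $f$ and $g/(\sin t\cos t)$ are polynomials in $\sin^2t$, of degrees at most $k$ and $k-1$, form a finite-dimensional $D$-invariant space of smooth spinors. The union of these spaces is dense, so $D^{-1}\mathcal V\subset\mathcal V$. It is spanned by spinors $f\Xi$ and $M(f\Xi)$, which are sums of harmonics of odd degree. Hence $\mathcal V$ contains no nonzero constant. Lengths in $\mathcal V$ are even functions of $x$, so by \eqref{eq:bubble} it contains no ground state.

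\step2{Existence}
The lengths are invariant under $O(2)\times O(m-1)$, whose orbits all have positive dimension. Invariant functions in $W^{1,\hat q}$ thus embed compactly in $L^q$ \cite{HV}, and $D^{-1}:\mathcal V\to L^q$ is compact. So $\int\ip\phi{D^{-1}\phi}$ attains a maximum $\lambda>0$ on the unit ball of $\mathcal V$. At a maximizer, $D^{-1}\phi-\lambda|\phi|^{\hat q-2}\phi$ lies in $\mathcal V\cap L^q$ and annihilates $\mathcal V$, so it vanishes. A multiple of $D^{-1}\phi$ is therefore an excited solution of \eqref{eq:norm}. Its mass $\tau$ satisfies
\begin{equation}\label{eq:quot}
 \tau^{1/m}\le\big\|\tfrac2mD\varphi\big\|_{\hat q}^2\Big/\tfrac2m\int\ip{D\varphi}\varphi
\end{equation}
whenever $D\varphi\in\mathcal V$ and the denominator is positive.

\step3{A test spinor}
Define $\vartheta(t)\in[0,\pi/2]$ by $\tan\vartheta=\frac12\tan t$, and put $\alpha=(t-\vartheta)/2$. Let $\varphi=R(\cos\alpha\,\Xi+\sin\alpha\,\Xi^*)$, where
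\[
 R(0)=1,\qquad R'/R=\tfrac{m+1}2\sin2\alpha-\Lambda\sin^2\alpha.
\]
Since $\alpha$ vanishes at both endpoints, $\varphi$ is Lipschitz. Put $b=\cos\vartheta/(2\cos t)\in[\frac12,1]$, so that $\sin\vartheta=b\sin t$ and $\vartheta'=2b^2$. By \eqref{eq:ode}, $D\varphi=\frac m2P\varphi$, where
\[
 P=\frac1m\Big(\vartheta'+3\frac{\sin\vartheta}{\sin t}+(m-2)\frac{\cos\vartheta}{\cos t}\Big)=2b\Big(1+\frac{b-1/2}m\Big).
\]
Let $\nu=P|\varphi|^2/\int P|\varphi|^2$. Then \eqref{eq:quot} and monotonicity of power means give
\begin{equation}\label{eq:mean}
 \tau\le\Big(\int(P^m)^{1/k}\nu^{1-1/k}\Big)^k\qquad(1\le k\le m+1).
\end{equation}
The law of $t$ is $(m-1)\sin t\cos^{m-2}t\,dt$. Taking $k=1$ and changing variables,
\[
 \tau\le\int P^m=(m-1)\int_0^{\pi/2}\frac2b\Big(1+\frac{b-1/2}m\Big)^m\sin\vartheta\cos^{m-2}\vartheta\,d\vartheta<4,
\]
because $2b^{-1}e^{b-1/2}<4$ on $(\frac12,1]$. For $m=3$, the substitution $b^2=1-\frac34\cos^2\vartheta$ evaluates the integral as $4((7/6)^4-1)=1105/324$.

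\step4{Large dimensions}
Put $y=mt^2/4$. Locally uniformly in $y$, we have $P^m\to e^{3y/2}$ and $R^2\to e^y$, and the density of $\sigma$ tends to $2e^{-2y}$. So the density of $P^md\sigma$ tends to $2e^{-y/2}$. This limit has integral $4$, so by Step~3 the measures $P^md\sigma$ are tight in $y$. By Fatou's lemma for the normalizing constant, the density of $\nu\,d\sigma$ is at most $(1+o(1))ye^{-y}$ on bounded intervals. The tails in \eqref{eq:mean} are uniformly small by H\"older's inequality. For each fixed $k$ we conclude that
\[
 \limsup_{m\to\infty}\tau\le\Big(\int_0^\infty\big(2e^{y/2}/y\big)^{1/k}ye^{-y}\,dy\Big)^k.
\]
As $k\to\infty$, the right side tends to $\exp\int_0^\infty\log(2e^{y/2}/y)\,ye^{-y}dy=2e^\gamma$.
\end{proof}

\end{document}
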